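\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ci}{Ci}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of number variance saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run Dyson's Brownian motion with $\beta=2$ for a fixed time from $N$ equally
spaced points, and let $N\to\infty$. Johansson computed the kernel of the
limiting determinantal process and showed that its number variance saturates.
We give a short proof of this theorem. Biorthogonality lets us subtract from
the test function its value at each starting point. Gaussian tails then show
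that only the two ends of the interval contribute to the variance, and no
integral has to be evaluated. Johansson's explicit formula for the variance
is obtained from one change of variables. Two details of the original
statements are corrected.
\end{abstract}

\maketitle

\section{Introduction}

In the sine process, the number of particles in an interval of length $L$ has
a variance that grows like $\pi^{-2}\log L$. Spectra of chaotic quantum
systems and the zeros of the $\zeta$-function are expected to follow this law
only up to a certain length, after which the variance levels off, \cite{Be}.
Johansson, \cite{Jo}, found a determinantal process with the same feature,
namely Dyson's Brownian motion started from a lattice and observed at a fixed
time. His result consists of a formula for the kernel, \cite[Theorem 2.5]{Jo},
and a formula for the contribution of its leading part to the number variance,
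\cite[Theorem 2.7]{Jo}. (All references are to the arXiv version.) We prove
both, and we prove saturation for the full kernel at every positive time. The
other models in \cite{Jo}, with bridges of finite duration or unequally
spaced starting points, are not treated here.

The proofs of saturation known to us pass through the Fourier series of the
kernel. In \cite{Jo} the variance is expanded in oscillatory double integrals.
The eight leading ones are expressed in special functions, and two logarithms
cancel at the end. Berezin, \cite{Bz}, has recently proved saturation for the
critical process of products of random matrices, whose kernel approaches the
present one in the bulk. He keeps the whole series, and the mechanism is again
a cancellation. On the other hand, saturation has an obvious cause when the
particles are independent, as in Hambly and Jones, \cite{HJ}, or can move only
a bounded distance, as in Breuer and Duits, \cite{BD}: a particle that starts
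far from both ends of the interval will hardly cross them.

Our main observation is that this simple reason also applies to Dyson's model,
despite the long range interaction. The kernel has the form
$\sum_k p_k(x)q_k(y)$, where $p_k$ is a Gaussian centred at the starting point
$k$ and $\int p_kq_j=\delta_{jk}$. It follows that
\begin{equation}\label{key}
\Var\sum_iF(x_i)=\sum_k\int F_k^2\,p_kq_k-\sum_{j,k}\int F_k\,p_kq_j\int F_j\,p_jq_k,
\qquad F_k=F-F(k).
\end{equation}
If $F$ is the indicator of an interval, then $F_kp_k$ is negligible unless $k$
is close to an end point. Saturation is now proved by taking absolute values
in (\ref{key}), and the Fourier series is never used. For the explicit formula
we integrate over the midpoint of a pair of particles first. This leaves three
one-dimensional integrals, each of which takes a few lines.

For the kernel itself we put together known ideas. Its expression through
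Lagrange polynomials is in \cite{Jo1} and \cite{KT}, and the use of a complex
Gaussian variable comes from the work of Katori and Tanemura, see \cite{Ka}.
The passage to a theta series is as in \cite{KT}. Equidistant initial points
had been studied earlier by Forrester, \cite{Fo}, who started from the circle.

\section{The model and the results}

\subsection{The model}

A point process is determinantal with kernel $K$ if its correlation functions
are $\det(K(x_i,x_j))$. For a bounded $F$ with compact support we then have
\begin{equation}\label{var}
\Var\sum_iF(x_i)=\int F(x)^2K(x,x)\,dx-\iint F(x)F(y)K(x,y)K(y,x)\,dx\,dy.
\end{equation}
We quote one standard fact, \cite{Bo}. If $N$ particles have a density
proportional to $\det(\phi_i(x_j))\det(\psi_i(x_j))$, where
$\int\phi_i\psi_j=\delta_{ij}$, then they form a determinantal process with
kernel $\sum_k\phi_k(u)\psi_k(v)$.

Let $p_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}$, and fix $y_1<\dots<y_N$ and
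$z_1<\dots<z_N$. The model is the probability density proportional to
$\det(p_S(y_i,x_j))\det(p_T(x_i,z_j))$. It describes the positions at time $S$
of non-intersecting Brownian paths which go from the $y_j$ to the $z_j$ in
time $S+T$, \cite{KM}. Its kernel is
\begin{equation}\label{KT}
K_{N,S,T}(u,v)=\sum_{k=1}^Np_S(y_k,u)\psi_k(v),
\end{equation}
where $(\psi_k)$ is the basis of $\operatorname{span}\{p_T(\cdot,z_j)\}$ dual
to $(p_S(y_k,\cdot))$. The limit $K_{N,S}=\lim_{T\to\infty}K_{N,S,T}$ is the
kernel of Dyson's Brownian motion at time $S$. On $[0,\infty)$, with $z_1>0$,
we replace $p_t(x,y)$ by $p_t(x,y)\mp p_t(x,-y)$. This gives the kernels
$K^{\rm ab}_{N,S}$ and $K^{\rm re}_{N,S}$ for an absorbing and a reflecting
wall.

\subsection{The correlation kernel}

Fix $a,S>0$ and set $d=2\pi S/a^2$. Let $K_S(u,v)=a^{-1}L_S(u/a,v/a)$, where
\begin{equation}\label{L}
L_S(x,y)=\frac1\pi\re\sum_{m\in\Z}e^{-\pi dm(m-1)}
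\frac{e^{\pi i(y+(2m-1)x)}}{md+i(y-x)},
\end{equation}
extended to $x=y$ by continuity.

\begin{theorem}\label{thm1}
The following limits hold as $N\to\infty$, uniformly on compact sets. In each
case the point processes converge in distribution to a determinantal process
with the limiting kernel.

{\rm(a)} If the initial points are $\Delta+ak$, $|k|\le n$, $N=2n+1$, then
$K_{N,S}(u,v)\to K_S(u-\Delta,v-\Delta)$.

{\rm(b)} If $y_j=aj$, then $K^{\rm ab}_{N,S}(u,v)\to K_S(u,v)-K_S(-u,v)$.

{\rm(c)} If $y_j=a(j-1)$, then $K^{\rm re}_{N,S}(u,v)\to K_S(u,v)+K_S(-u,v)$.
If instead $y_j=aj$, the limit is this kernel minus $a^{-1}W(u/a,v/a)$, where
\[
W(x,y)=2\sum_{m\in\Z}e^{-\pi d(m-1/2)^2+\pi i(2m-1)x}
\int_{-1/2}^{1/2}e^{\pi d\xi^2+2\pi i\xi y}\,d\xi .
\]
\end{theorem}

The proof is in sect.~3. This is \cite[Theorem 2.5]{Jo}, except that the
reflecting case is stated there for $y_j=aj$ and without $W$. Since
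$W(0,0)>0$, that formula requires a particle starting at the origin.

\subsection{The number variance}

Let $V(R,L)$ be the variance of the number of particles in $I=[R,R+L]$ for the
process with kernel $K_S$. We write $\langle\,\cdot\,\rangle$ for the average
over $R\in[0,a]$, which is the same as the average over $\Delta$ used in
\cite{Jo}.

\begin{theorem}\label{thm2}
There are a bounded $a$-periodic function $b$ and a constant $C=C(d)$ such
that, for all $R\in\R$ and $L>0$,
\[
|V(R,L)-b(R)-b(R+L)|\le \frac{C}{(1+L/a)^2}.
\]
In particular $V$ is bounded, and $\langle V\rangle\to2\langle b\rangle$ as
$L\to\infty$.
\end{theorem}

We turn to the explicit formula. The leading part $K^\circ$ of $K_S$ consists
of the terms $m=0,1$ in (\ref{L}). As in \cite{Jo}, its contribution to the
variance is
\[
V^\circ(R,L)=\int_Idx\int_{I^c}dy\,K^\circ(x,y)K^\circ(y,x).
\]
Put $A=\pi L/a$, $D=\pi d$, $\psi=\pi(2R+L)/a$ and $\zeta=2A+2iD$. With $\Si$,
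$\Ci$ the sine and cosine integrals and $\gamma$ Euler's constant, let
\[
\Lambda=\log\frac{2AD}{\sqrt{A^2+D^2}}+\gamma-\Ci(2A),\quad
f(z)=\int_0^\infty\frac{\sin t}{t+z}\,dt,\quad
g(z)=\int_0^\infty\frac{\cos t}{t+z}\,dt .
\]

\begin{theorem}\label{thm3}
We have $\pi^2V^\circ(R,L)=J_0+J_1\cos\psi+J_2\cos2\psi$, where
\begin{align*}
J_0&=\Lambda+1-\cos2A+2A\bigl(\tfrac\pi2-\Si(2A)\bigr),\\
J_1&=\frac{2\cos A}D\bigl[\Lambda+\re g(2iD)-\re g(\zeta)\bigr]
+\frac{2\sin A}D\bigl[\tfrac\pi2-\Si(2A)+\re f(\zeta)\bigr],\\
J_2&=\frac1{2D}\im\bigl[f(\zeta)-f(2iD)\cos2A\bigr].
\end{align*}
Hence $\langle V^\circ\rangle=J_0/\pi^2$, and this tends to
$\pi^{-2}(\log(2\pi d)+\gamma+1)$ as $L\to\infty$.
\end{theorem}

To compare with \cite[Theorem 2.7]{Jo}, note that the angles used there are
$\theta\equiv\pi R/a$ and $\phi\equiv A$ modulo $\pi$, so that
\[
2\cos\psi\cos A=\cos2(\theta+\phi)+\cos2\theta,\qquad
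2\cos\psi\sin A=\sin2(\theta+\phi)-\sin2\theta .
\]
The terms $J_0$ and $J_1$ then agree with \cite{Jo}. The last line of the
formula in \cite{Jo} equals only the part $r>A$ of the integral for $J_2$ in
(\ref{J2}) below. One has to add to it
\[
\frac{\cos2\psi\,\cos2A}{2\pi^2}\int_0^A\frac{\sin2r}{D^2+r^2}\,dr .
\]
This term is $O(d^{-2})$ and has average zero, so the averaged variance and
the saturation level in \cite{Jo} are unaffected.

The last theorem is a supplement. It shows that the terms discarded in
\cite{Jo} are small uniformly in the interval.

\begin{theorem}\label{thm4}
There is an absolute constant $C$ such that $|V-V^\circ|\le Ce^{-2\pi d}$ for
all $R$, $L$ and $d\ge1$. Thus
$2\langle b\rangle=\pi^{-2}(\log(2\pi d)+\gamma+1)+O(e^{-2\pi d})$.
\end{theorem}

These three theorems are proved in sect.~4. The proofs of theorems \ref{thm2}
and \ref{thm3} do not depend on each other.

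\section{Computation of the correlation kernel}

\begin{proof}[Proof of theorem \ref{thm1}]
\emph{The limit $T\to\infty$.} The span in (\ref{KT}) has a basis consisting
of $e^{-v^2/2T}$ times the divided differences of $z\mapsto e^{vz/T}$ at
$z_1,\dots,z_{j+1}$, $0\le j<N$. After multiplication by $j!\,T^j$ these
functions tend to $v^j$ locally uniformly, and they are bounded by $Ce^{C|v|}$
for $T\ge1$. With a wall, take divided differences of $z^{-1}\sinh(vz/T)$ or
$\cosh(vz/T)$ in the variable $z^2$. The normalized limits are then $v^{2j+1}$
or $v^{2j}$. In each case the integrals against the functions $p_S(y_k,\cdot)$
converge. So the limit of (\ref{KT}) is given by the same formula, with
$(\psi_k)$ the dual basis in the span of these $N$ monomials, provided that
such a basis exists. We now write it down.

\emph{The dual basis.} By translation and scaling we may take $\Delta=0$ and
$a=1$, so that $d=2\pi S$. Write $p_k=p_S(k,\cdot)$, and let $B,B'$ be
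independent $N(0,S)$ variables. The law of $B'+iB$ is rotation invariant. For
an entire function $h$ of at most exponential growth, the mean value property
therefore gives
\begin{equation}\label{mean}
\int p_k(x)\,\E h(x+iB)\,dx=\E h(k+B'+iB)=h(k).
\end{equation}
Let $\ell_{k,n}$ be the Lagrange polynomials for the nodes $-n,\dots,n$, so
that $\ell_{k,n}(j)=\delta_{jk}$. The polynomial
$q_{k,n}(y)=\E\ell_{k,n}(y+iB)$ has degree $2n$ and the same leading
coefficient as $\ell_{k,n}$. By (\ref{mean}) these polynomials form the dual
basis, and the kernel in (a) is
\[
K_n(x,y)=\sum_{|k|\le n}p_k(x)q_{k,n}(y).
\]

\emph{The limit $n\to\infty$.} We have
\[
\ell_{k,n}(k+z)=\prod_{l=1}^{n-|k|}\Bigl(1-\frac{z^2}{l^2}\Bigr)
\prod_{l=n-|k|+1}^{n+|k|}\Bigl(1+\frac{z\sgn k}l\Bigr)\longrightarrow
\frac{\sin\pi z}{\pi z}=\int_{-1/2}^{1/2}e^{2\pi i\xi z}\,d\xi,
\]
locally uniformly in $z$. In modulus, the first product is at most
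$e^{\pi|z|}$. The second has $M=2|k|$ factors and is at most
$\prod_{l=1}^M(1+|z|/l)\le(|z|+M)^M/M!\le e^{|z|+M}$. Both the tail of $B$ and
the sequence $p_k(x)$ have Gaussian decay. By dominated convergence, $K_n$
tends locally uniformly to
\begin{equation}\label{K}
K(x,y)=\sum_{k\in\Z}p_k(x)q_k(y),\qquad
q_k(y)=\int_{-1/2}^{1/2}e^{\pi d\xi^2+2\pi i\xi(y-k)}\,d\xi .
\end{equation}
From (\ref{mean}) and an integration by parts in (\ref{K}) we get, with
$C=C(d)$,
\begin{equation}\label{bi}
\int p_kq_j=\delta_{jk},\qquad |q_j(x)|\le\frac C{1+|x-j|}.
\end{equation}

To identify $K$, insert into (\ref{K}) the Poisson summation formula
\begin{equation}\label{poi}
\sum_kp_k(x)e^{-2\pi i\xi k}=\sum_me^{-\pi d(m-\xi)^2+2\pi i(m-\xi)x}.
\end{equation}
The terms $\pi d\xi^2$ cancel, and integration over $\xi$ gives
\begin{equation}\label{sinh}
K(x,y)=\sum_me^{-\pi dm^2+2\pi imx}\,\frac{\sinh\pi(md+i(y-x))}{\pi(md+i(y-x))}.
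\end{equation}
Write $\sinh w=\frac12e^w-\frac12e^{-w}$ and replace $m$ by $-m$ in the second
sum. It becomes the complex conjugate of the first, and we obtain (\ref{L}).
This proves (a).

\emph{The walls.} Note that $p_{-k}(x)=p_k(-x)$ and $q_{-k,n}(y)=q_{k,n}(-y)$.
The odd polynomials $q_{k,n}-q_{-k,n}$, $1\le k\le n$, are thus dual on
$[0,\infty)$ to the functions $p_k-p_{-k}$. So the absorbing kernel is exactly
$K_n(x,y)-K_n(-x,y)$, and (b) follows. Likewise the even polynomials $q_{0,n}$,
$q_{k,n}+q_{-k,n}$ are dual to $2p_0$, $p_k+p_{-k}$, and the reflecting kernel
for the points $0,1,\dots,n$ is $K_n(x,y)+K_n(-x,y)$.

For the points $1,\dots,n$ the degree must be at most $2n-2$. We cancel the
leading coefficient by using $q_{k,n}+q_{-k,n}-2\epsilon_{k,n}q_{0,n}$, where
$\epsilon_{k,n}=(-1)^k\binom{2n}{n+k}/\binom{2n}n$. This subtracts
$2q_{0,n}(y)\sum_{|k|\le n}\epsilon_{k,n}p_k(x)$ from the previous kernel.
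Since $|\epsilon_{k,n}|\le1$ and $\epsilon_{k,n}\to(-1)^k$, the subtracted term
tends to $W$, by (\ref{poi}) with $\xi=1/2$. This proves (c).

\emph{The processes.} On a compact set, Hadamard's inequality bounds the
$m$-point correlation functions by $C^mm^{m/2}$, uniformly in $N$. All moments
of the particle counts are therefore bounded. So the processes are tight, and
every limit point has the limiting correlation functions. These determine its
law, because the same bound makes the series for the Laplace functional
converge.
\end{proof}

\section{Computation of the number variance}

\subsection{Saturation}

\begin{proof}[Proof of theorem \ref{thm2}]
Take $a=1$. Constants may depend on $d$. Write $F_k=F-F(k)$ and consider the
symmetric bilinear form
\[
Q(F,G)=\sum_k\int F_kG_k\,p_kq_k-\sum_{j,k}E_{jk}(F)E_{kj}(G),\qquad
E_{jk}(F)=\int F_k\,p_kq_j .
\]
Let $F$ be bounded with compact support. By (\ref{var}) and (\ref{K}),
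\[
\Var\sum_iF(x_i)=\sum_k\int F^2p_kq_k-\sum_{j,k}\int Fp_kq_j\int Fp_jq_k .
\]
The sums converge absolutely, since the $q_j$ are uniformly bounded. By
biorthogonality,
\[
\int F^2p_kq_k=F(k)^2+2F(k)E_{kk}(F)+\int F_k^2p_kq_k,\qquad
\int Fp_kq_j=F(k)\delta_{jk}+E_{jk}(F).
\]
The terms containing $F(k)$ drop out, so the variance equals $Q(F,F)$. This
is (\ref{key}).

Let $H_s$ be the indicator of $(s,\infty)$. If $H_s(x)\ne H_s(k)$, then $s$
lies between $k$ and $x$. In that case $|k-s|\le|x-k|$, and
$1+|j-s|\le(1+|x-j|)(1+|x-k|)$ for every $j$. Hence (\ref{bi}) gives
\[
|E_{jk}(H_s)|\le\frac C{1+|j-s|}\int_{|u|\ge|k-s|}(1+|u|)p_0(u)\,du
\le\frac{Ce^{-|k-s|}}{1+|j-s|}.
\]
Similarly, the $k$th integral in the first sum of $Q(H_s,H_t)$ extends only
over $|x-k|\ge\max(|k-s|,|k-t|)$. Therefore
\begin{align*}
|Q(H_s,H_t)|&\le C\sum_ke^{-|k-s|-|k-t|}
+C\sum_k\frac{e^{-|k-s|}}{1+|k-t|}\sum_j\frac{e^{-|j-t|}}{1+|j-s|}\\
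&\le\frac C{(1+|s-t|)^2},
\end{align*}
where we used $1+|s-t|\le(1+|k-s|)(1+|k-t|)$. Thus $b(s)=Q(H_s,H_s)$ is
bounded, and it has period $1$ by a shift of the indices. Almost surely no
particle is at $R$, so we may take $F=H_R-H_{R+L}$ and find
\[
V(R,L)=b(R)+b(R+L)-2Q(H_R,H_{R+L}).\qedhere
\]
\end{proof}

\subsection{The explicit formula}

From now on we scale so that $a=\pi$. The interval $I$ then has length $A$ and
midpoint $\psi/2$. We describe a pair $x,y$ by $r=y-x$ and $c=(x+y)/2$.

Fix $r>0$ and put $\mu=\min(r,A)$, $\nu=\max(r,A)$. Exactly one of the points
$c\pm r/2$ lies in $I$ when $c$ belongs to the symmetric difference $U_r$ of
$I-r/2$ and $I+r/2$. The set $U_r$ consists of two intervals of length $\mu$
with midpoints $(\psi\pm\nu)/2$. For a symmetric function $P=O((1+r^2)^{-1})$
we get
\begin{equation}\label{mid}
\int_Idx\int_{I^c}dy\,P=\int_0^\infty dr\int_{U_r}P\,dc .
\end{equation}
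Moreover,
\begin{equation}\label{cos}
\int_{U_r}dc=2\mu,\qquad
\int_{U_r}\cos2lc\,dc=\frac2l\,\sin l\mu\,\cos l\nu\,\cos l\psi\quad(l\ge1).
\end{equation}

\begin{proof}[Proof of theorem \ref{thm3}]
By (\ref{L}),
\[
\pi K^\circ(x,y)=\frac{\sin r}r+\frac{D\cos2c+r\sin2c}{D^2+r^2}.
\]
Exchanging $x$ and $y$ changes the sign of $r$. So
$P^\circ=\pi^2K^\circ(x,y)K^\circ(y,x)$ is
\begin{equation}\label{P0}
P^\circ=\frac{\sin^2r}{r^2}+\frac{D^2-r^2}{2(D^2+r^2)^2}
+\frac{2D\sin r}{r(D^2+r^2)}\cos2c+\frac{\cos4c}{2(D^2+r^2)} .
\end{equation}
By (\ref{mid}) and (\ref{cos}), $\pi^2V^\circ=J_0+J_1\cos\psi+J_2\cos2\psi$,
where each $J_l$ is a single integral over $r$. To evaluate them we need only
\[
\Lambda=\int_0^A\Bigl(\frac{1-\cos2r}r-\frac r{D^2+r^2}\Bigr)dr
\]
and the definitions of $f$ and $g$ in the form
\[
f(\zeta)=\int_A^\infty\frac{\sin2(r-A)}{r+iD}\,dr,\qquad
g(\zeta)=\int_A^\infty\frac{\cos2(r-A)}{r+iD}\,dr .
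\]

The second term of (\ref{P0}) is half the derivative of $r/(D^2+r^2)$.
Integrating it by parts, we obtain
\[
J_0=\int_0^\infty\mu\Bigl(\frac{1-\cos2r}{r^2}+\frac d{dr}\frac r{D^2+r^2}\Bigr)dr
=\Lambda+A\int_A^\infty\frac{1-\cos2r}{r^2}\,dr .
\]
One more integration by parts gives the stated value.

Next, let $\kappa=D^2/(r(D^2+r^2))=1/r-\re(r+iD)^{-1}$. Then
\begin{align*}
\frac D2J_1&=\cos A\int_0^A(1-\cos2r)\kappa\,dr+\sin A\int_A^\infty\kappa\sin2r\,dr\\
&=\cos A\,[\Lambda+\re g(2iD)]+\sin A\,[\tfrac\pi2-\Si(2A)]
-\re\int_A^\infty\frac{\cos(2r-A)}{r+iD}\,dr,
\end{align*}
and the last integral equals $g(\zeta)\cos A-f(\zeta)\sin A$.

Finally,
\begin{align}\label{J2}
2J_2&=\cos2A\int_0^A\frac{\sin2r}{D^2+r^2}\,dr
+\sin2A\int_A^\infty\frac{\cos2r}{D^2+r^2}\,dr\\
&=\cos2A\int_0^\infty\frac{\sin2r}{D^2+r^2}\,dr
-\int_A^\infty\frac{\sin2(r-A)}{D^2+r^2}\,dr,\notag
\end{align}
and we insert $(D^2+r^2)^{-1}=-D^{-1}\im(r+iD)^{-1}$.

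Averaging over $R$ removes $\cos\psi$ and $\cos2\psi$. As $A\to\infty$ we have
$\Lambda\to\log2D+\gamma$ and $2A(\frac\pi2-\Si(2A))-\cos2A\to0$, which gives
the limit.
\end{proof}

\subsection{The discarded terms}

\begin{proof}[Proof of theorem \ref{thm4}]
Termwise integration in (\ref{K}) shows that
$\int K(x,y)K(y,x)\,dy=K(x,x)$. It is justified because (\ref{bi}) implies
$\int|q_k|p_j\le C/(1+|j-k|)$, so that $\sum_j|q_j(x)|\int|q_k|p_j$ is bounded
in $k$. By (\ref{var}), $\pi^2V$ is then given by (\ref{mid}) with
$P=\pi^2K_S(x,y)K_S(y,x)$.

For $d\ge1$, (\ref{L}) gives $|K^\circ|\le C/(1+|r|)$ and
$|K_S-K^\circ|\le Ce^{-2D}/(1+|r|)$ with absolute constants. Hence
$|P-P^\circ|\le Ce^{-2D}/(1+r^2)$. This difference has period $\pi$ in $c$.
When an interval is translated, the integral over it of a $\pi$-periodic
function changes by at most $2\pi$ times the supremum norm. By (\ref{mid}),
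$V-V^\circ$ is therefore within $Ce^{-2D}$ of $\langle V-V^\circ\rangle$.

It remains to compare the averages. Let a bar denote the mean over $c$, and
put $w_m=mD+ir$. From (\ref{sinh}) and
$(w^{-1}\sinh w)^2=\int_{-1}^1(1-|\lambda|)e^{-2\lambda w}d\lambda$ we get
\[
\overline P(r)=\sum_me^{-2mw_m}\frac{\sinh^2w_m}{w_m^2}
=\int_\R\tau(\lambda)e^{-2i\lambda r}d\lambda,\qquad
\tau(\lambda)=\sum_m(1-|\lambda-m|)_+e^{-2Dm\lambda}.
\]
(The function $\tau$ also occurs in \cite{Bz}.) By (\ref{P0}),
$\overline{P^\circ}$ is given by the same integral with
$\tau^\circ(\lambda)=(1-|\lambda|)_++|\lambda|e^{-2D|\lambda|}$. Now
$\tau=\tau^\circ$ on $[-1,1]$, and outside this interval both lie between $0$
and $|\lambda|e^{-2D|\lambda|}$. In particular
$\int_\R(\overline P-\overline{P^\circ})\,dr=0$ by Fourier inversion, so we may
replace $I^c$ by $I$ at the cost of a sign. Thus
\begin{align*}
\pi^2|\langle V-V^\circ\rangle|
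&=\Bigl|\int_0^A\!\int_0^A(\overline P-\overline{P^\circ})(y-x)\,dx\,dy\Bigr|\\
&=\Bigl|\int_{|\lambda|>1}(\tau-\tau^\circ)(\lambda)\frac{\sin^2\lambda A}{\lambda^2}\,d\lambda\Bigr|
\le\frac{e^{-2D}}D .\qedhere
\end{align*}
\end{proof}

\end{document}
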